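# Self-orthogonality is necessary: N-sum boxes under arbitrary quantum protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaix et al. characterized the N-sum boxes that their stabilizer construction can realize. We prove matching converses for arbitrary quantum protocols and any number of transmitters. We determine exactly which linear functions admit the full factor-two superdense coding gain, both in one shot and asymptotically. The asymptotic criterion is decidable in polynomial time. When it fails, the success probability decays exponentially, even at a slightly higher communication rate. For every linear function, we also show that stabilizer protocols attain the optimal excess over the superdense coding bound up to a factor polynomial in the number of transmitters.

## 1. Introduction

### 1.1 The problem

Fix a prime $p$. There are $N\ge2$ transmitters. Transmitter $j$ holds $x_j\in H_j=\mathbb F_p^{h_j}$, and a receiver wants
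$$Vx=\sum_j V_jx_j\in\mathbb F_p^m .$$
As in [3, 4, 5], each $V_j$ is assumed injective. Put $H=\bigoplus_jH_j$ and $h=\sum_jh_j$. A problem over $\mathbb F_{p^r}$ is regarded as a problem over $\mathbb F_p$. The problem of computing $n$ instances is $V^{\oplus n}=(V_j\otimes I_n)_j$.

In a **protocol**, the transmitters share an arbitrary state on finite-dimensional systems $A_1,\dots,A_N$ of any size. Transmitter $j$ applies an arbitrary channel $\mathcal E_{j,x_j}:A_j\to Q_j$ and sends $Q_j$, of dimension $d_j$. The receiver applies a POVM $(\Lambda_y)$. The success probability $\delta$ is averaged over uniform $x\in H$.

Let $\operatorname{cost}(V)$ be the infimum of the asymptotic rates $\frac1n\sum_j\log_pd_j$ at which $V^{\oplus n}$ can be computed with $\delta\to1$. The classical cost is $h$, and the superdense coding bound gives $\operatorname{cost}(V)\ge h/2$. A protocol for $V$ has **full gain** if $d_j^2=|H_j|$ for all $j$.

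An **N-sum box** [1] has a transfer matrix $M=(M_x\,|\,M_z)\in\mathbb F_q^{N\times2N}$ of rank $N$. Transmitter $j$ holds $(x_j,z_j)\in\mathbb F_q^2$ and sends one $q$-dimensional qudit. Call $M$ **proper** if the two columns of each transmitter are independent. A realization of a proper $M$ is exactly a full-gain protocol.

### 1.2 Previous results

Allaix, Lu, Yao, Pllaha, Hollanti and Jafar [1, Theorem 5] showed that their stabilizer construction, with local invertible $\mathbb F_q$-linear transformations, realizes $M$ if and only if
$$M_x\Delta M_z^{\top}\text{ is symmetric for some invertible diagonal }\Delta. \tag{1}$$
They expressed cautious optimism that stabilizer constructions exhaust the N-sum box functionality.

Yao and Jafar proved that sum boxes are optimal for summation [2] and for all linear functions with three transmitters [3]. They asked whether self-orthogonality is a fundamental limitation or an artifact of the construction, and left the question open for $N\ge4$.

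For general $N$, Hu, Nomeir, Aytekin, Shi, Ulukus and Guha [4] gave an upper bound. For a tuple $B=(B_j)$ with $B_j\in\mathbb F_p^{h_j\times h_j}$, put
$$\mathcal A(B)=\sum_jV_jB_jV_j^\top,\qquad c(V)=\min\{\operatorname{rank}\mathcal A(B):\text{ all }B_j\text{ invertible}\}.$$
They proved $\operatorname{cost}(V)\le(h+c(V))/2$. Meng and Ramamoorthy [5] improved this for some instances and settled further special cases. George and Doolittle [6] studied two-sender protocols for group multiplication.

To my knowledge, the known converses for general $N$ depend only on the ranks of the matrices $(V_j)_{j\in S}$. Example 3 shows that such bounds cannot decide whether full gain is possible.

### 1.3 New results

**Theorem 1 (one shot).** $V$ has a zero-error full-gain protocol if and only if $\mathcal A(B)=0$ for some invertible alternating matrices $B_j$ over $\mathbb F_p$. In that case a stabilizer protocol suffices.

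The sequence $c(V^{\oplus n})$ is subadditive, so
$$c_\infty(V):=\inf_n \frac{c(V^{\oplus n})}{n}=\lim_n \frac{c(V^{\oplus n})}{n},\qquad c_\infty(V^{\oplus n})=n\,c_\infty(V).$$

**Theorem 2 (general converse).** There is a constant $C$, depending only on $p$, such that the following holds for all $R\ge4$. If $V$ has a protocol with $\delta\ge1/R$ and $d_j^2\le R|H_j|$ for all $j$, then
$$c_\infty(V)\le N^C\log_pR .$$

Let $\mathcal B_k=\{B_k:\mathcal A(B)=0\}$, a linear space of $h_k\times h_k$ matrices. Call $V$ **obstructed** if some $\mathcal B_k$ has a *shrunk subspace*. This is a subspace $U\subseteq H_k$ with $\dim\mathcal B_kU<\dim U$, where $\mathcal B_kU$ is the span of all images of $U$.

**Theorem 3 (dichotomy).**

(a) If $V$ is not obstructed, some $V^{\oplus n}$ has a zero-error full-gain stabilizer protocol.

(b) If $V$ is obstructed, put $\gamma=1/(2N^Cm^2)$. Every protocol for $V^{\oplus n}$ with $d_j^2\le p^{n(h_j+\gamma)}$ for all $j$ has $\delta\le4p^{-\gamma n}$.

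For fixed $p$, one can decide which case holds in deterministic polynomial time.

**Corollary 4 (all linear functions).**
$$\frac{c_\infty(V)}{2N^C}\ \le\ \operatorname{cost}(V)-\frac h2\ \le\ \frac{c_\infty(V)}2 .$$
The upper bound is approached by zero-error stabilizer protocols. Moreover, $\operatorname{cost}(V)=h/2$ if and only if $V$ is not obstructed.

**Corollary 5 (N-sum boxes).** Let $M$ be proper, and let $V$ be the corresponding problem over $\mathbb F_p$.

(a) If $q$ is prime, some quantum protocol realizes $M$ with zero error if and only if (1) holds.

(b) For every $q$, either $c(V)=0$ and two instances of $M$ can be computed exactly with two qudits per transmitter, or the strong converse of Theorem 3(b) holds.

Section 6 shows that (a) fails for every non-prime $q$, and that two instances can be necessary in (b).

### 1.4 Results used

**(T1) Sum boxes** ([1]; in this form, [4, Lemma 1]). Let $M_x,M_z$ be matrices over $\mathbb F_p$ with $n$ columns and $M_xM_z^\top$ symmetric. Then a stabilizer protocol on $n$ qudits, with $(x_i,z_i)$ encoded on the $i$-th qudit, outputs $M_xx+M_zz$ with certainty.

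**(T2) Precoding** ([4, Theorem 1 and its proof]). A zero-error stabilizer protocol computes $V^{\oplus2}$ using $h_j$ qudits from each transmitter $j$ and $c(V)$ further qudits in total.

**(T3) Large additive energy.** For $\mathcal X\subseteq\mathbb F_p^n$, let $\operatorname{En}(\mathcal X)$ count the solutions of $s_1+s_2=s_3+s_4$ in $\mathcal X$. If $L\ge2$ and $\operatorname{En}(\mathcal X)\ge|\mathcal X|^3/L$, then some affine subspace of size at most $|\mathcal X|$ contains at least $L^{-O_p(1)}|\mathcal X|$ points of $\mathcal X$. This is the Balog–Szemerédi–Gowers theorem [7, §2.5] followed by the polynomial Freiman–Ruzsa theorem [8, Theorem 1.1].

**(T4) Non-commutative rank** ([9, Theorem 1.5, Corollary 1.7]). If a space $\mathcal B$ of square matrices over $\mathbb F_p$ has no shrunk subspace, then $\mathcal B\otimes\mathbb F_p^{n\times n}$ contains an invertible matrix for some $n$. The existence of a shrunk subspace is decidable in deterministic polynomial time.

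**(T5) Kadison's inequality** [10]. If $K$ is a positive map with $K(I)\le I$, then $K(X)^2\le K(X^2)$ for Hermitian $X$.

The idea of applying (T3) to a nonnegative function that equals its own Fourier transform comes from stabilizer testing [11, 12, 13]. The main work here is to extract such a function from each arbitrary encoder, and to show that these functions fit together.

## 2. Preliminaries

Let $\omega=e^{2\pi i/p}$ and $d=\prod_jd_j$, and let $\tau$ denote the normalized trace. Let $\mathcal L_j$ be the Hilbert space of operators on $Q_j$, with inner product $\langle X,Y\rangle=\tau(X^\dagger Y)$ and norm $\|\cdot\|_2$. Put $\mathcal L=\bigotimes_j\mathcal L_j$. Inequalities between linear maps on $\mathcal L_j$ or $\mathcal L$ refer to positive semidefiniteness for this inner product. The norm $\|\cdot\|$ is the operator norm.

Throughout, $\chi$ is uniform on $\mathbb F_p^m$ and $\chi_j=V_j^\top\chi$. Since $V_j$ is injective, $\chi_j$ is uniform on $H_j$.

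### 2.1 Choi operators

We may assume that the shared state is pure, by giving a purifying system to transmitter 1. We may also restrict each $A_j$ to the support of its marginal. Let $\psi$ be the complex conjugate of the shared state in a fixed product basis. Let $\rho_j$ be the marginal of $\psi$ on $A_j$, which is invertible, and let $\varphi_j$ be the state $\tau\otimes\rho_j$ on $Q_jA_j$. Define
$$F_{j,x}=d_j^{-1}\sum_{a,b}\mathcal E_{j,x}(|a\rangle\langle b|)\otimes|a\rangle\langle b| .$$
On input $x$, the received state is $d\,\langle\psi|\bigotimes_jF_{j,x_j}|\psi\rangle$. Also
$$\operatorname{Tr}_{Q_j}F_{j,x}=I/d_j,\qquad 0\le F_{j,x}\le I. \tag{2}$$
For the upper bound, note that the $d_j^2$ conjugates of $F_{j,x}$ by the Weyl operators on $Q_j$ sum to $I$.

We will modify these operators. So, for *any* families $F_{j,x}\ge0$, define
$$S_j=\sum_{x\in H_j}F_{j,x},\qquad D_y=\sum_{Vx=y}\langle\psi|\bigotimes_jF_{j,x_j}|\psi\rangle,\qquad \operatorname{val}(F)=\frac{d^2}{|H|}\sum_y\tau(\Lambda_yD_y).$$
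For the original families, $\operatorname{val}(F)=\delta$.

**Lemma 1.** Suppose that $\operatorname{Tr}_{Q_i}S_i\le(|H_i|/d_i)I$ for all $i\ne j$, and that $F_{j,x}\le Z$ for all $x$. Then $\operatorname{val}(F)\le d_j^2\varphi_j(Z)/|H_j|$. In particular, $\delta\le d_j^2/|H_j|$.

*Proof.* Replace each $F_{j,x}$ by $Z$. When the other inputs are fixed, injectivity of $V_j$ gives $\sum_{x_j}\Lambda_{Vx}\le I$. Hence
$$\operatorname{val}(F)\le\frac d{|H|}\operatorname{Tr}\langle\psi|Z\otimes\bigotimes_{i\ne j}S_i|\psi\rangle\le\frac{d_j^2}{|H_j|}\varphi_j(Z).\qquad\square$$

### 2.2 Fourier transforms

Put
$$\Theta_j(\alpha)=\sum_x\omega^{\alpha\cdot x}F_{j,x},\qquad T(\chi)=\langle\psi|\bigotimes_j\Theta_j(\chi_j)|\psi\rangle=\sum_y\omega^{\chi\cdot y}D_y .$$
If $S_j\le I$, then each $\Theta_j(\alpha)$ is a contraction, by Cauchy–Schwarz. Likewise, each $T(\chi)$ is a contraction if $\sum_yD_y\le I$.

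Diagonalize $\rho_j=\sum_a\lambda_a|a\rangle\langle a|$ and define
$$Y^j_{ab}(\alpha)=(\lambda_a\lambda_b)^{1/4}\langle a|\Theta_j(\alpha)|b\rangle\in\mathcal L_j,\qquad \Gamma_j(\alpha)=\sum_{a,b}|Y^j_{ab}(\alpha)\rangle\langle Y^j_{ab}(\alpha)| .$$
Thus $\Gamma_j(\alpha)$ is a positive semidefinite map on $\mathcal L_j$. For a state $\rho$, write $\|\Theta\|_\rho^2=\frac12(\tau\otimes\rho)(\Theta^\dagger\Theta+\Theta\Theta^\dagger)$. Let $\rho_{-j}$ be the marginal of $\psi$ on the systems other than $A_j$, and put
$$w_j(\chi)=\Big\|\bigotimes_{i\ne j}\Theta_i(\chi_i)\Big\|^2_{\rho_{-j}} .$$

**Lemma 2.** We have $\operatorname{Tr}\Gamma_j(\alpha)\le\|\Theta_j(\alpha)\|^2_{\rho_j}$. For every orthogonal projection $\Pi$ on $\mathcal L_j$,
$$\|(\Pi\otimes I)T(\chi)\|_2^2\le\|\Pi\,\Gamma_j(\chi_j)\,\Pi\|\;w_j(\chi).$$

*Proof.* The first claim follows from $\sqrt{\lambda_a\lambda_b}\le(\lambda_a+\lambda_b)/2$.

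For the second, take a Schmidt decomposition $\psi=\sum_a\sqrt{\lambda_a}|a\rangle|a'\rangle$ and put
$$Y'_{ab}=(\lambda_a\lambda_b)^{1/4}\langle a'|\bigotimes_{i\ne j}\Theta_i(\chi_i)|b'\rangle .$$
The same inequality gives $\sum\|Y'_{ab}\|_2^2\le w_j(\chi)$. Let $\mathbf Y$ map orthonormal vectors $e_{ab}$ to $Y^j_{ab}(\chi_j)$. Then
$$\mathbf Y\mathbf Y^\dagger=\Gamma_j(\chi_j),\qquad T(\chi)=(\mathbf Y\otimes I)\sum_{a,b} e_{ab}\otimes Y'_{ab}.$$
The claim follows because $\|\Pi\mathbf Y\|^2=\|\Pi\Gamma_j(\chi_j)\Pi\|$. $\square$

## 3. Proof of Theorem 1

**Sufficiency.** Write $B_j=P_jJP_j^\top$, with $P_j$ invertible and $J$ the standard symplectic matrix. Then $\sum_j(V_jP_j)J(V_jP_j)^\top=0$. Apply (T1), letting transmitter $j$ encode $P_j^{-1}x_j$ on $h_j/2$ qudits.

**Necessity.** Suppose that $\delta=1$ and $d_j^2=|H_j|$ for all $j$.

*Step 1: each family $(F_{j,x})_x$ is a projective measurement.* Fix $j$ and the other inputs $x_{-j}$. Define $L_x\ge0$ on $Q_jA_j$ by
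$$\operatorname{Tr}(L_xX)=\frac d{d_j}\operatorname{Tr}\Big(\Lambda_{V(x,x_{-j})}\langle\psi|X\otimes\bigotimes_{i\ne j}F_{i,x_i}|\psi\rangle\Big).$$
As in Lemma 1, $\sum_xL_x\le I\otimes\rho_j$. Correctness gives $d_j\operatorname{Tr}(L_{x'}F_{j,x})=\mathbf 1[x=x']$. Therefore
$$|H_j|=d_j\sum_x\operatorname{Tr}(L_xF_{j,x})\le d_j\sum_x\operatorname{Tr}L_x\le d_j^2 .$$
Equality holds throughout, so $\sum_xL_x=I\otimes\rho_j$ and $F_{j,x}L_x=L_x$. Also $F_{j,x}L_{x'}=0$ for $x'\ne x$. Hence $F_{j,x}(I\otimes\rho_j)=L_x$. Since $\rho_j$ is invertible, $\sum_xF_{j,x}=I$ and $F_{j,x}^2=F_{j,x}$. So $\Theta_j$ is a unitary representation of $H_j$.

*Step 2: $T$ is a unitary representation.* We have $\sum_y\tau(\Lambda_yD_y)=1$ and $\sum_y\tau(\Lambda_y^2)\le1$. By Parseval and Cauchy–Schwarz,
$$\mathbb E\|T(\chi)\|_2^2=\sum_y\tau(D_y^2)\ge1 .$$
Each $T(\chi)$ is a contraction, so each is unitary. It follows that $\bigotimes_j\Theta_j(\chi_j)$ maps $v\otimes\psi$ to $T(\chi)v\otimes\psi$ for every $v$. Hence $T(\chi+\chi')=T(\chi)T(\chi')$.

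*Step 3: $T$ factors.* Now $w_j=1$ and $\operatorname{Tr}\Gamma_j(\alpha)\le1$. Lemma 2 with $\Pi=I$ gives $\|\Gamma_j(\alpha)\|\ge1$ for every $\alpha$. So $\Gamma_j(\alpha)$ is the projection onto a unit vector $W_j(\alpha)\in\mathcal L_j$.

Apply Lemma 2 with $\Pi=I-\Gamma_j(\chi_j)$ for each $j$. This shows that $T(\chi)$ is a scalar multiple of $\bigotimes_jW_j(\chi_j)$. Consequently each $W_j(\alpha)$ is unitary, and $W_j(\alpha)W_j(\beta)$ is proportional to $W_j(\alpha+\beta)$.

The commutator of this projective representation is an alternating bicharacter. Thus
$$W_j(\alpha)W_j(\beta)=\omega^{\alpha^\top B_j\beta}\,W_j(\beta)W_j(\alpha)$$
for an alternating matrix $B_j$. The operators $T(\chi)$ commute, so $\mathcal A(B)=0$.

*Step 4: $B_j$ is invertible.* For $\alpha\ne0$, (2) gives $\operatorname{Tr}Y^j_{ab}(\alpha)=0$, and so $\operatorname{Tr}W_j(\alpha)=0$. The $d_j^2$ operators $W_j(\alpha)$ therefore form an orthogonal basis of $\mathcal L_j$. If $B_j\alpha=0$, then $W_j(\alpha)$ commutes with this basis and is a scalar. This forces $\alpha=0$. $\square$

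## 4. Proof of Theorem 2

By enlarging $Q_j$ if necessary, assume that $|H_j|\le d_j^2\le R|H_j|$. Write $\eta\gtrsim1$ for $\eta\ge R^{-N^{O(1)}}$, where the implied constant depends only on $p$. This property is preserved by any bounded number of products and $N$-th powers.

**Proposition 3.** For each $k$ there is a tuple $B^{(k)}$ such that $B^{(k)}_k$ is invertible and $\operatorname{rank}\mathcal A(B^{(k)})\le N^{O(1)}\log_pR$.

Theorem 2 follows from this proposition and the next lemma.

**Lemma 4.** Suppose that, for each $k$, the matrix $B^{(k)}_k$ is invertible and $\operatorname{rank}\mathcal A(B^{(k)})\le r$. Then $c(V^{\oplus s})\le Nrs$ for some $s\ge1$.

*Proof.* For each $j$, the polynomial $\det\sum_kt_kB_j^{(k)}$ in $t_1,\dots,t_N$ is nonzero. Choose the $t_k$ in some field $\mathbb F_{p^s}$ so that none of these $N$ polynomials vanishes. Embed $\mathbb F_{p^s}$ as a subring of $\mathbb F_p^{s\times s}$. The matrices $B_j=\sum_kB_j^{(k)}\otimes t_k$ are then invertible, and
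$$\sum_j(V_j\otimes I)B_j(V_j\otimes I)^\top=\sum_k\mathcal A(B^{(k)})\otimes t_k$$
has rank at most $Nrs$. $\square$

The rest of this section proves Proposition 3. Fix $k$.

### 4.1 Truncation

**Lemma 5.** There are families $F_{j,x}\ge0$ such that

1. $\sum_y\tau(\Lambda_yD_y)\gtrsim1$;
2. $S_j\le I$ for all $j\ne k$;
3. $F_{k,x}\le I$ and $\operatorname{Tr}_{Q_k}F_{k,x}\le I/d_k$ for all $x$, and $\operatorname{Tr}_{A_k}[(I\otimes\rho_k)S_k]\le I$.

*Proof.* Start with the original families and put $t=4N^2R$. For $j\ne k$, let $P_j$ be the spectral projection of $S_j$ onto $[0,t]$. Let $P_k=P\otimes I$, where $P$ is the spectral projection of $\operatorname{Tr}_{A_k}[(I\otimes\rho_k)S_k]$ onto $[0,t]$.

Since $\varphi_j(S_j)=|H_j|/d_j^2$, Markov's inequality gives
$$\varphi_j(I-P_j)\le|H_j|/(d_j^2t)\quad\text{for every }j.$$
We also have $\operatorname{Tr}_{Q_j}(P_jS_jP_j)\le\operatorname{Tr}_{Q_j}S_j$ for every $j$.

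Replace $F_{j,x}$ by $P_jF_{j,x}P_j$, one $j$ at a time. With the other families fixed, the square root of the value of $(Z^\dagger F_{j,x}Z)_x$ is a seminorm in $Z$. Since $(I-P_j)F_{j,x}(I-P_j)\le I-P_j$, Lemma 1 bounds this seminorm at $Z=I-P_j$ by $t^{-1/2}$. After all $N$ replacements,
$$\sqrt{\operatorname{val}}\ \ge\ R^{-1/2}-Nt^{-1/2}=\tfrac12R^{-1/2}.$$

Finally, divide every operator by $t$. Properties 2 and 3 hold by construction. Since $d^2/|H|\le R^N$, we get $\sum_y\tau(\Lambda_yD_y)\ge1/(4R^{N+1}t^N)$. $\square$

From now on, all notation refers to these families. Properties 2 and 3 give
$$\sum_yD_y=\langle\psi|\bigotimes_jS_j|\psi\rangle\le I .$$
Property 1 and Cauchy–Schwarz give $\sum_y\tau(D_y^2)\gtrsim1$. Since $\sum_y\tau(D_y)\le1$, Hölder's inequality gives
$$\sum_y\tau(D_y^4)\ge\Big(\sum_y\tau(D_y^2)\Big)^3\gtrsim1. \tag{3}$$

For $i\ne k$, the operators $\Theta_i(\alpha)$ are contractions. For the remaining transmitter,
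$$\mathbb E\|\Theta_k(\chi_k)\|_{\rho_k}^2=\sum_x\varphi_k(F_{k,x}^2)\le\varphi_k(S_k)\le1 .$$
Hence
$$\mathbb E\,w_j(\chi)\le1\quad\text{for every }j. \tag{4}$$

### 4.2 A self-dual weight for each transmitter

We drop the index $j$ where possible. Put $G_x=\rho^{1/4}F_x\rho^{1/4}$. Define linear maps on $\mathcal L_j$ by
$$\Psi(\alpha)X=\sum_{a,b}Y_{ab}(\alpha)XY_{ab}(\alpha)^\dagger,\qquad E(u)X=\sum_x\operatorname{Tr}_A[G_{x+u}(X\otimes I)G_x].$$
Since $\sum_x\omega^{\alpha\cdot x}G_x=\sum_{a,b}Y_{ab}(\alpha)\otimes|a\rangle\langle b|$, we have
$$\Psi(\alpha)=\sum_u\omega^{\alpha\cdot u}E(u). \tag{5}$$
Moreover $E(u)\ge0$, because
$$\langle X,E(u)X\rangle=d_j^{-1}\sum_x\|G_{x+u}^{1/2}(X\otimes I)G_x^{1/2}\|_{\rm HS}^2 .$$
Define
$$\mu_j(\alpha,u)=\operatorname{Tr}\big(\Gamma_j(\alpha)E_j(u)\big)\ge0 .$$

**Lemma 6.**

(a) For $j\ne k$, we have $\sum_uE_j(u)\le I$, and $\sum_u\mu_j(\alpha,u)\le1$ for every $\alpha$.

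(b) For every $u$, we have $E_k(u)\le I$ and $\sum_\alpha\mu_k(\alpha,u)\le1$.

(c) For every $j$,
$$\mu_j(\alpha,u)=\frac1{|H_j|}\sum_{\beta,v}\omega^{-\alpha\cdot v-\beta\cdot u}\mu_j(\beta,v). \tag{6}$$
Consequently $\sum_{\alpha,u}\mu_j(\alpha,u)\le|H_j|$ and $\mu_j\le1$.

*Proof.* (a) Put $\hat X=X\otimes\rho^{1/2}$. Since $0\le S\le I$,
$$\langle X,\Psi(0)X\rangle=d_j^{-1}\operatorname{Tr}(\hat X^\dagger S\hat XS)\le\|X\|_2^2 .$$
So $\sum_uE(u)=\Psi(0)\le I$. Lemma 2 gives $\operatorname{Tr}\Gamma(\alpha)\le1$, and (a) follows.

(b) The map $X\mapsto PXQ$ has trace $\operatorname{Tr}P\operatorname{Tr}Q$, and $0\le\operatorname{Tr}_{Q_k}G_x\le\rho^{1/2}/d_k$. Therefore
$$\operatorname{Tr}E(u)=\sum_x\operatorname{Tr}\big[(\operatorname{Tr}_{Q_k}G_{x+u})(\operatorname{Tr}_{Q_k}G_x)\big]\le|H_k|/d_k^2\le1 .$$
In particular $E(u)\le I$. It now suffices to show $\sum_\alpha\Gamma(\alpha)\le I$.

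The map $K_x(X)=d_k\operatorname{Tr}_{Q_k}[(X\otimes I)F_x]$ is positive, and $K_x(I)\le I$. Write $X=X_1+iX_2$ with $X_1,X_2$ Hermitian. We apply, in order, Parseval's identity, the inequality $\sqrt{\lambda_a\lambda_b}\le(\lambda_a+\lambda_b)/2$, (T5), and the last bound in Lemma 5(3):
$$\begin{aligned}
\sum_\alpha\langle X,\Gamma(\alpha)X\rangle
&=\frac{|H_k|}{d_k^4}\sum_x\sum_{a,b}\sqrt{\lambda_a\lambda_b}\,|\langle a|K_x(X^\dagger)|b\rangle|^2\\
&\le\frac{|H_k|}{d_k^4}\sum_x\operatorname{Tr}\big[\rho\,(K_x(X_1)^2+K_x(X_2)^2)\big]\\
&\le\frac{|H_k|}{d_k^4}\sum_x\operatorname{Tr}\big[\rho\,K_x(X_1^2+X_2^2)\big]\\
&\le\frac{|H_k|}{d_k^3}\operatorname{Tr}(X_1^2+X_2^2)\ \le\ \|X\|_2^2 .
\end{aligned}$$

(c) By cyclicity of $\tau$ and the identity $Y_{ab}(\alpha)^\dagger=Y_{ba}(-\alpha)$,
$$\operatorname{Tr}\big(\Gamma(\alpha)\Psi(\beta)\big)=\sum_{a,b,e,f}\tau\big(Y_{ab}(\alpha)^\dagger Y_{ef}(\beta)Y_{ab}(\alpha)Y_{ef}(\beta)^\dagger\big)=\operatorname{Tr}\big(\Gamma(\beta)\Psi(-\alpha)\big).$$
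By (5), this reads $\sum_u\omega^{\beta\cdot u}\mu(\alpha,u)=\sum_v\omega^{-\alpha\cdot v}\mu(\beta,v)$. Fourier inversion in $\beta$ gives (6). Parts (a) and (b) bound the total mass by $|H_j|$, and then (6) gives $\mu_j\le1$. $\square$

### 4.3 The weights fit together

Put $\Gamma(\chi)=\bigotimes_j\Gamma_j(\chi_j)$. The next lemma replaces the global operator $T(\chi)$ by this product of local objects.

**Lemma 7.** Let $0\le\Xi\le I$ be a map on $\mathcal L$. If $\mathbb E\langle T(\chi),\Xi T(\chi)\rangle\ge\eta>0$, then
$$\mathbb E\operatorname{Tr}\big(\Xi\,\Gamma(\chi)\big)\ge\Big(\frac\eta{4N}\Big)^N\frac\eta4 .$$

*Proof.* Put $\varepsilon=\eta/(4N)$. Let $\Pi_j(\chi)$ be the spectral projection of $\Gamma_j(\chi_j)$ onto $[\varepsilon,\infty)$, and let $\tilde T=(\bigotimes_j\Pi_j)T$. The projections act on different tensor factors, so Lemma 2 and (4) give
$$\mathbb E\|T-\tilde T\|_2^2\le\sum_j\mathbb E\|((I-\Pi_j)\otimes I)T\|_2^2\le N\varepsilon=\eta/4 .$$
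By the triangle inequality,
$$\mathbb E\langle\tilde T,\Xi\tilde T\rangle\ge(\sqrt\eta-\sqrt\eta/2)^2=\eta/4 .$$
Finally, $\|\tilde T\|_2\le1$ implies $|\tilde T\rangle\langle\tilde T|\le\bigotimes_j\Pi_j\le\varepsilon^{-N}\Gamma(\chi)$. $\square$

**Lemma 8.** Put $g(\chi)=\sum_{u\in\ker V}\prod_j\mu_j(\chi_j,u_j)$. Then $\mathbb E\,g(\chi)\gtrsim1$.

*Proof.* We apply Lemma 7 twice.

First let $\Phi_0X=\sum_yD_yXD_y$. Since $D_y\ge0$ and $\sum_yD_y\le I$, we have $0\le\Phi_0\le I$. By Parseval and (3),
$$\mathbb E\langle T,\Phi_0T\rangle=\sum_{y,y'}\tau(D_{y'}D_yD_{y'}D_y)\ge\sum_y\tau(D_y^4)\gtrsim1 .$$
Here every term of the double sum is nonnegative. Lemma 7 gives $\mathbb E\operatorname{Tr}(\Phi_0\Gamma(\chi))\gtrsim1$.

Next let
$$\Phi=\mathbb E\bigotimes_j\Psi_j(\chi_j)=\sum_{u\in\ker V}\bigotimes_jE_j(u_j),$$
where the equality follows from (5). On $\ker V$, each coordinate $u_j$ is determined by the others. So Lemma 6(a) and (b) give $0\le\Phi\le I$.

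Let $Y_\iota(\chi)$ run over the products $\bigotimes_jY^j_{a_jb_j}(\chi_j)$. By Parseval and cyclicity of the trace,
$$\mathbb E\langle T,\Phi T\rangle=\sum_y\langle D_y,\Phi D_y\rangle=\mathbb E\sum_{y,\iota}\tau\big(D_yY_\iota(\chi)D_yY_\iota(\chi)^\dagger\big)=\mathbb E\operatorname{Tr}(\Phi_0\Gamma(\chi))\gtrsim1 .$$
Lemma 7 now gives $\mathbb E\operatorname{Tr}(\Phi\Gamma(\chi))\gtrsim1$. This is the claim, since $\operatorname{Tr}(\Phi\Gamma(\chi))=g(\chi)$. $\square$

### 4.4 Extracting linear maps

*Step 1: choose one $u$ for each of many $\chi$.* Let $\eta=\mathbb E\,g\gtrsim1$. Lemma 6 gives $g\le1$ and $\mathbb E\sum_u\mu_k(\chi_k,u)\le1$. So there is a set $\Omega\subseteq\mathbb F_p^m$ of density at least $\eta/4$ on which
$$g(\chi)\ge\eta/2\quad\text{and}\quad\sum_u\mu_k(\chi_k,u)\le4/\eta .$$

Put $\varepsilon=\eta^2/(16N)$ and $\mathcal S_j=\{(\alpha,u):\mu_j(\alpha,u)\ge\varepsilon\}$. Then $|\mathcal S_j|\le|H_j|/\varepsilon$.

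Fix $\chi\in\Omega$ and $j$. Since $u_j$ is determined by the other coordinates, the terms of $g(\chi)$ with $(\chi_j,u_j)\notin\mathcal S_j$ sum to at most
$$\varepsilon\prod_{i\ne j}\sum_{v}\mu_i(\chi_i,v)\le\frac{4\varepsilon}\eta=\frac\eta{4N}.$$
These $N$ contributions total less than $g(\chi)$. So for each $\chi\in\Omega$ there is $u(\chi)\in\ker V$ with $(\chi_j,u_j(\chi))\in\mathcal S_j$ for all $j$.

*Step 2: cover $\mathcal S_j$ by affine subspaces.* For $\mathcal X\subseteq\mathcal S_j$, put $f(\beta,v)=\sum_{(\alpha,u)\in\mathcal X}\omega^{-\alpha\cdot v-\beta\cdot u}$. Then $\sum|f|^4=|H_j|^2\operatorname{En}(\mathcal X)$, and Lemma 6 gives $\sum\mu_j^{4/3}\le|H_j|$. By (6) and Hölder's inequality,
$$\varepsilon|\mathcal X|\le\sum_{\mathcal X}\mu_j=\frac1{|H_j|}\sum_{\beta,v}\mu_j(\beta,v)f(\beta,v)\le\big(|H_j|\operatorname{En}(\mathcal X)\big)^{1/4}.$$
Put $\theta=\eta/(8N)$. Every $\mathcal X\subseteq\mathcal S_j$ with $|\mathcal X|\ge\theta|H_j|$ therefore has $\operatorname{En}(\mathcal X)\ge\varepsilon^4\theta|\mathcal X|^3$.

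Apply (T3) repeatedly to the uncovered part of $\mathcal S_j$, until fewer than $\theta|H_j|$ points remain. Each step covers at least $(\varepsilon\theta)^{O_p(1)}|H_j|$ new points. So we use at most $(\varepsilon\theta)^{-O_p(1)}$ affine subspaces, each of size at most $|H_j|/\varepsilon$.

Since $\chi_j$ is uniform, the $\chi\in\Omega$ for which some $(\chi_j,u_j(\chi))$ is uncovered have density at most $N\theta=\eta/8$. Discard them, and apply the pigeonhole principle to the $N$-tuples of affine subspaces. We obtain a set $\Omega'\subseteq\Omega$ of density $\gtrsim1$ and subspaces $U_j\subseteq H_j\times H_j$, with $|U_j|\le|H_j|/\varepsilon$, such that
$$\big(\chi_j-\chi'_j,\ u_j(\chi)-u_j(\chi')\big)\in U_j\qquad\text{for all }\chi,\chi'\in\Omega'\text{ and all }j. \tag{7}$$
Choose a real number $\ell\le N^{O(1)}\log_pR$ such that $\varepsilon$ and the density of $\Omega'$ are both at least $p^{-\ell}$.

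*Step 3: define $B_j$.* The span $X_0$ of $\Omega'-\Omega'$ has codimension at most $\ell$ in $\mathbb F_p^m$. By (7), the projection of $U_j$ to its first coordinate contains $V_j^\top X_0$. So this projection has codimension at most $\ell$ in $H_j$. Since $\dim U_j\le h_j+\ell$, the space $Z_j=\{u:(0,u)\in U_j\}$ has dimension at most $2\ell$.

Choose a linear section of the projection and extend it to $H_j$. This gives a matrix $B_j$ with
$$u-B_j\alpha\in Z_j\qquad\text{for all }(\alpha,u)\in U_j. \tag{8}$$
Since $Vu(\chi)=0$, equations (7) and (8) show that $\mathcal A(B)$ maps $X_0$ into $\sum_jV_jZ_j$. Hence
$$\operatorname{rank}\mathcal A(B)\le(2N+1)\ell .$$

*Step 4: make $B_k$ invertible.* On $\Omega'$, the vector $\chi_k$ takes at least $p^{h_k-\ell}$ values. By Lemma 6(b), each $u$ is paired in $\mathcal S_k$ with at most $1/\varepsilon\le p^\ell$ values of $\alpha$. So $u_k(\chi)$ takes at least $p^{h_k-2\ell}$ values on $\Omega'$.

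By (7) and (8), these values lie in one coset of $\operatorname{im}B_k+Z_k$. Therefore $\operatorname{rank}B_k\ge h_k-4\ell$. Add a matrix of rank at most $4\ell$ to $B_k$ to make it invertible. The resulting tuple has $\operatorname{rank}\mathcal A(B)\le(2N+5)\ell$.

This proves Proposition 3, and hence Theorem 2. $\square$

## 5. The dichotomy and the corollaries

**Proof of Theorem 3.** The map $\mathcal A$ for the problem $V^{\oplus n}$ is $\mathcal A\otimes\mathrm{id}$. Its kernel is $\ker\mathcal A\otimes\mathbb F_p^{n\times n}$.

(a) By (T4), for each $k$ there is some $n_k$ for which this kernel contains a tuple with invertible $k$-th entry. After tensoring with identity matrices, we may take all $n_k$ equal to one $n$. Lemma 4, applied to $V^{\oplus n}$ with $r=0$, gives $c(V^{\oplus ns})=0$ for some $s$. By (T2), $V^{\oplus2ns}$ has a zero-error full-gain stabilizer protocol.

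(b) We first show that
$$V\text{ obstructed}\ \Longrightarrow\ c_\infty(V)\ge1/m^2. \tag{9}$$
Let $U$ be a shrunk subspace of $\mathcal B_k$. Let $B$ be a tuple of invertible matrices for $V^{\oplus n}$, and let $r$ be the rank of $P=(\mathcal A\otimes\mathrm{id})B$.

View $P$ as an $m\times m$ array of $n\times n$ blocks. Each block row has rank at most $r$. So the columns of all the blocks lie in one subspace $Z\subseteq\mathbb F_p^n$ of dimension at most $mr$.

Choose a linear map $\mathcal A^-$ with $\mathcal A\mathcal A^-\mathcal A=\mathcal A$, and put $B'=B-(\mathcal A^-\otimes\mathrm{id})P$. Then $B'\in\ker\mathcal A\otimes\mathbb F_p^{n\times n}$. So $B'_k$ maps $U\otimes\mathbb F_p^n$ into $(\mathcal B_kU)\otimes\mathbb F_p^n$, and has corank at least $n$.

On the other hand, the image of $B_k-B'_k$ lies in $H_k\otimes Z$. Since $B_k$ is invertible,
$$n\le\operatorname{rank}(B_k-B_k')\le h_kmr\le m^2r .$$
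This proves (9).

If $p^{\gamma n}<4$, the bound in (b) is trivial. Otherwise, suppose that $\delta\ge p^{-\gamma n}$. Theorem 2, applied to $V^{\oplus n}$ with $R=p^{\gamma n}$, gives $c_\infty(V)\le N^C\gamma=1/(2m^2)$. This contradicts (9).

Finally, bases of the spaces $\mathcal B_k$ are found by linear algebra, so (T4) gives the polynomial-time test. $\square$

**Proof of Corollary 4.** The upper bound follows by applying (T2) to $V^{\oplus n}$ for large $n$.

For the lower bound, take protocols for $V^{\oplus n}$ with $\delta\ge p^{-o(n)}$, and put $e_j=2\log_pd_j-nh_j$. By Lemma 1, $e_j\ge-o(n)$ for every $j$. So Theorem 2 applies with $\log_pR\le\sum_je_j+o(n)$, and gives
$$n\,c_\infty(V)\le N^C\Big(2\sum_j\log_pd_j-nh+o(n)\Big).$$
The last assertion follows from (9) and Theorem 3(a). $\square$

**Proof of Corollary 5.** (a) For prime $q$, an invertible alternating $2\times2$ matrix has the form $\Delta_{jj}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ with $\Delta_{jj}\neq0$. For such matrices,
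$$\mathcal A(B)=M_x\Delta M_z^\top-M_z\Delta M_x^\top .$$
Now apply Theorem 1.

(b) Here $\ker V$ and $\operatorname{im}V^\top$ are subspaces of $H$ of the same dimension $h/2$. Regard a subspace of $H$, together with its projections to the $H_j$, as a representation of the star quiver with $N$ arms.

The equation $\mathcal A(B)=0$ says that $\bigoplus_jB_j$ maps $\operatorname{im}V^\top$ into $\ker V$. Hence $c(V^{\oplus n})=0$ if and only if
$$(\operatorname{im}V^\top)^{\oplus n}\cong(\ker V)^{\oplus n}$$
as representations. By the Krull–Schmidt theorem, this condition does not depend on $n$.

If $V$ is not obstructed, the proof of Theorem 3(a) shows that the condition holds for some $n$. So $c(V)=0$, and (T2) gives the two-instance protocol. If $V$ is obstructed, Theorem 3(b) applies. $\square$

## 6. Examples and scope

**Example 1: new boxes over every non-prime field.** Let $q=p^r$ with $r\ge2$, and let $\lambda\in\mathbb F_q\setminus\mathbb F_p$. Consider the proper transfer matrix with $N=4$ and output
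$$(x_1+x_3+x_4,\quad x_2+x_3+\lambda x_4,\quad z_1+z_2-z_3,\quad z_1+\lambda^pz_2-z_4).$$
Condition (1) would force $\Delta_{11}=\Delta_{22}=\Delta_{33}=\Delta_{44}$ and $\lambda^p\Delta_{22}=\lambda\Delta_{44}$. This is impossible, so the matrix lies outside the class characterized in [1].

It is nevertheless feasible. With $\lambda$ in place of $\lambda^p$, condition (1) holds with $\Delta=I$. The transmitters feed $z_j^{1/p}$ into that box, and the receiver raises the last two outputs to the $p$-th power.

**Example 2: two instances can be necessary.** Over any prime field, take the output
$$(x_1+z_2,\quad x_2+z_3,\quad x_3+z_1).$$
Here $M_x=I$ and $M_z$ is the permutation matrix of a 3-cycle, so (1) fails. By Corollary 5(a), no quantum protocol computes one instance exactly with one qudit per transmitter. However, $B_j=\operatorname{diag}(1,-1)$ gives $\mathcal A(B)=0$. So two instances can be computed with two qudits per transmitter.

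**Example 3: the cost is not determined by ranks.** Let $p\ge11$, $N=6$, $m=3$ and $h_j=1$. Put $V_{t+1}=(1,t,t^2)^\top$ for $t=0,\dots,4$, and compare two choices of the last column:
$$V_6=(0,0,1)^\top\qquad\text{or}\qquad V_6=(0,1,0)^\top .$$
In both cases every three columns are independent. So the ranks of all the matrices $(V_j)_{j\in S}$ agree.

In the first case, $B=(1,-4,6,-4,1,-24)$ gives $\mathcal A(B)=0$. The cost is therefore exactly $3$.

In the second case, the functional $X\mapsto X_{13}-X_{22}$ vanishes on $V_jV_j^\top$ for $j\le5$, but not for $j=6$. Hence $\mathcal B_6=0$, the problem is obstructed, and the cost is strictly greater than $3$.

**Scope.** For obstructed $V$, Corollary 4 determines the excess cost only up to the factor $N^C$. Whether stabilizer protocols are exactly optimal in that case remains open. Also, properness cannot be dropped from Corollary 5(a). Ordinary superdense coding, with output $(x_1,z_1)$ and $N=2$, is feasible but violates (1).
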